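\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\title{Microlocal limits of Eisenstein series beyond negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every cusp surface of nonpositive curvature, the Eisenstein series at $s=1/2+\eta+i/h$ equidistribute in phase space when $\eta\to0$ and $\eta|\log h|\to\infty$. The main step is that almost every geodesic coming straight out of a cusp is equidistributed for the Liouville measure. We also show that the curvature assumption cannot be replaced by ergodicity: on some mixing cusp surface without conjugate points, the Eisenstein series scar on a closed geodesic.
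\end{abstract}
\maketitle

A \emph{cusp manifold} is a smooth, connected, complete Riemannian manifold $M$ of dimension $d+1$ which, outside a compact set, is a finite nonempty union of ends
\[
Z_i=[y_i,\infty)_y\times(\R^d/\Lambda_i)_\theta,\qquad g=\frac{dy^2+d\theta^2}{y^2}.
\]
We take the lattices $\Lambda_i$ of covolume $1$. We identify vectors with covectors, write $\varphi_t$ for the geodesic flow, and $\Li$ for the Liouville probability measure on the unit bundle $SM$. For
\[
s=\frac d2+\eta+\frac ih,\qquad 0<\eta,h\le1,
\]
the \emph{Eisenstein series} $E_i=E_i(s)$ is the solution of $-\Delta E_i=s(d-s)E_i$ such that $E_i-1_{Z_i}y^s\in L^2(M)$. Its distribution in phase space is described by
\[
\mu^h_{i,j}(\sigma)=\langle\Op_h(\sigma)E_i,E_j\rangle,\qquad\sigma\in C_c^\infty(T^*M).
\]

Dyatlov \cite{Dy} found the limit of these distributions on surfaces when $\eta$ tends to a positive number. Bonthonneau \cite[Theorem 1]{Bo} let $\eta$ tend to $0$. He proved that
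\begin{equation}\label{eq:limit}
2\eta\,\mu^h_{i,j}\rightharpoonup\delta_{ij}\Li
\end{equation}
if $M$ has \emph{negative} curvature and $\eta>C_0\log|\log h|/|\log h|$. (The constant printed in the arXiv version differs by a factor $2\pi$. Ours corresponds to $\Op_h(1)=1$, and agrees with \cite{PRR}.) He also pointed out that his proof depends on the absolute continuity of the stable foliation, and that he could not obtain the result from ergodicity or mixing. By contrast, ergodicity is enough for the averaged statement on the unitary axis \cite{BZ}.

We work in the regime
\begin{equation}\label{eq:regime}
h\to0,\qquad\eta\to0,\qquad\eta|\log h|\to\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a cusp surface of nonpositive curvature, or a cusp manifold of negative curvature of any dimension. Then \eqref{eq:limit} holds in the regime \eqref{eq:regime}.
\end{theorem}

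The first case is our main concern. Nothing is assumed about the set where the curvature vanishes; it may, for instance, contain flat cylinders. The range \eqref{eq:regime} cannot be enlarged. Indeed, let $\phi$ be the scattering coefficient of the modular surface. The computation of Petridis, Raulf and Risager \cite[\S2]{PRR} gives $2\eta\int f|E|^2=(1-|\phi(s)|^2)\int f\,d\Li+o(1)$ for incomplete Eisenstein series $f$, and $|\phi(s)|^2\to e^{-4c}$ when $\eta|\log h|\to c$.

Our second result answers the question about ergodicity in the negative.

\begin{theorem}\label{thm:scar}
There is a surface with one cusp and without conjugate points, whose geodesic flow is mixing for $\Li$, with the following property. For some $c>0$ and some periodic orbit, every limit point of $2\eta\mu^h_{1,1}$ in the regime \eqref{eq:regime} is a measure giving mass at least $c$ to that orbit.
\end{theorem}

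The tool behind Theorem \ref{thm:main} is dynamical. Let $v_{i,\theta}$ be the unit vector at $(y_i,\theta)\in Z_i$ pointing vertically downwards.

\begin{theorem}\label{thm:horo}
Let $M$ be a cusp surface of nonpositive curvature. For every $i$ and Lebesgue almost every $\theta$,
\[
\frac1T\int_0^Tf(\varphi_tv_{i,\theta})\,dt\underset{T\to\infty}{\longrightarrow}\int f\,d\Li\qquad\text{for all }f\in C_c(SM).
\]
\end{theorem}

Pesin \cite{Pe} proved that on a closed nonpositively curved surface of higher genus, the flow is ergodic on the complement of the flat geodesics. That these form a null set was shown recently by Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW}, and extended to noncompact surfaces in \cite{NC}. Such results do not give Theorem \ref{thm:horo}, which is about one prescribed curve in $SM$, and Theorem \ref{thm:scar} shows that the difference is real. The equidistribution of horospheres proved in nonpositive curvature by Burniol Clotet \cite{BC} concerns the Bowen--Margulis measure and its conditionals, whereas Eisenstein series impose the measure $d\theta$.

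Here is the idea. Suppose that the stable Jacobi field along a geodesic segment has integral $L$. Then the starting point can be moved by $1/L$ with bounded distortion, so one can pass from $d\theta$ to $\Li$ at the cost of a factor $L$. On the other hand, a Kac-type identity shows that the corresponding set has Liouville measure $o(1/L)$. In dimension $d+1$ the cost would be $L^d$, and we do not know whether Theorem \ref{thm:main} holds in nonpositive curvature for $d\ge2$.

Section 1 proves Theorem \ref{thm:horo}, and Section 2 proves Theorems \ref{thm:main} and \ref{thm:scar}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Equidistribution from a closed horocycle}

\subsection{Jacobians and visual measures}

In this section $M$ is a cusp surface without conjugate points and of negative Euler characteristic. By Gauss--Bonnet, this covers nonpositive curvature. We write $-k$ for the curvature, and use $x,y$ for points of the universal cover $\Mt$.

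The metric is bi-Lipschitz to a hyperbolic one, so $\Mt$ is Gromov hyperbolic with a circle $\partial\Mt$ as boundary. We use the following classical facts \cite{Gr,Eb}.
\begin{itemize}
\item Geodesics of $\Mt$ are minimizing, and any two boundary points are joined by one. Segments with nearby endpoints, and rays with the same endpoint, stay at bounded distance. Segments whose endpoints approach a compact set of pairs of distinct boundary points meet a fixed ball.
\item Distinct rays from a point diverge. Hence the direction from $x$ to $y\in\Mt\cup\partial\Mt$ is well defined and continuous. For $\xi\in\partial\Mt$, the direction to $\xi$ is $-\nabla b_\xi$, where $b_\xi$ is the Busemann function, normalized at a base point.
\end{itemize}

Parametrize $[x,y]$ by arc length $t\in[0,T]$. Let $J_\pm$ solve $\ddot f=kf$ with $J_+(0)=J_-(T)=0$ and $\dot J_+(0)=-\dot J_-(T)=1$. Put
\[
J(x,y)=J_+(T)=J_-(0),\qquad j=j_{x,y}=\frac{J_-}{J(x,y)},\qquad u_\pm=\pm\frac{\dot J_\pm}{J_\pm}.
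\]
Since $k$ is bounded, Riccati comparison gives $|u_+(t)|\le C$ for $t\ge1$ and $|u_-(t)|\le C$ for $t\le T-1$. Constancy of the Wronskian gives
\begin{equation}\label{eq:G}
G(t):=\frac{J_+(t)J_-(t)}{J(x,y)}=\frac1{u_+(t)+u_-(t)}=j(t)^2\int_0^tj^{-2}.
\end{equation}

When $x$ moves at unit speed and $y$ is fixed, the point of $[x,y]$ at a prescribed distance from $y$ moves at speed at most the value of $j$ there. A motion of $x$ along the segment changes $\log J$ at the rate $\pm u_-(0)$. A normal motion changes $k$ by $j\,\partial_nk$, and hence changes $J$ by $\int J_+J_-\,j\,\partial_nk$. Therefore
\begin{equation}\label{eq:grad}
|\nabla_x\log J(x,y)|\le C+\int_0^T|\nabla k|\,j\,G\,dt\qquad(T\ge1).
\end{equation}

In polar coordinates $(t,\alpha)$ at $x$, the area is $dy=J(x,y)\,dt\,d\alpha$. Let $\mathfrak m$ be the Liouville measure on oriented geodesics of $\Mt$. For $x=\gamma(t')$, $y=\gamma(t)$, $t'<t$, it follows that
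\begin{equation}\label{eq:twopoint}
dx\,dy=J(x,y)\,d\mathfrak m(\gamma)\,dt'\,dt .
\end{equation}
The \emph{visual measure} $\nu_x$ is the image of $d\alpha$ in $\partial\Mt$.

Suppose that $k\ge0$, and lift the geodesics $\gamma_\theta$ of the vectors $v_{i,\theta}$, $0\le\theta<1$, so that they leave the same horoball. Horoballs are convex, so $(t,\theta)\mapsto y=\gamma_\theta(t)$ is injective. Its Jacobian is a constant times the Jacobi field $f$ with $f(0)=\dot f(0)=1$. The ratio $f/J_+$ is decreasing and at least $1$. Thus
\begin{equation}\label{eq:horojac}
dy\asymp J(\gamma_\theta(0),y)\,dt\,d\theta\qquad(t\ge1).
\end{equation}

\begin{definition}
A point $\xi\in\partial\Mt$ is \emph{tame} if, for every ray $\gamma$ ending at $\xi$ and every $R$, there are a constant $C$ and a function $\omega$ decreasing to $0$ such that
\[
j_{x,y}(t)\le\omega(t),\qquad|\nabla_x\log J(x,y)|\le C
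\]
whenever $d(x,\gamma(0))\le R$ and $y=\gamma(T)$ with $T\ge R+3$.
\end{definition}

\begin{lemma}\label{lem:asym}
Let $\gamma,\gamma'$ be geodesics ending at a tame point $\xi$, parametrized so that $b_\xi\circ\gamma=b_\xi\circ\gamma'$. Then $d(\dot\gamma(t),\dot\gamma'(t))\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $R=d(\gamma(0),\gamma'(0))$. Move $x$ from $\gamma(0)$ to $\gamma'(0)$, with $y=\gamma(T)$ fixed. For $t>R$, the point of $[x,y]$ at distance $T-t$ from $y$ moves by at most $R\,\omega(t-R)$. Letting $T\to\infty$ shows that $d(\gamma(t),\gamma'(t))\to0$, and the tangent vectors follow.
\end{proof}

We now make the following hypothesis.
\begin{itemize}
\item[(H)] There is a Borel set $\mathcal R$ of tame points containing the endpoints of the geodesic of almost every vector of $S\Mt$.
\end{itemize}
Choose $o\in\Mt$ such that $\nu:=\nu_o$ gives full measure to $\mathcal R$.

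\begin{lemma}\label{lem:ac}
Assume \textup{(H)}.
\begin{enumerate}
\item On $\mathcal R$, every $\nu_x$ is absolutely continuous with respect to $\nu$. If $k\ge0$, so is the image of $d\theta$ under $\theta\mapsto\gamma_\theta(+\infty)$.
\item The measure $\nu\otimes\nu$ is absolutely continuous with respect to the image of $\mathfrak m$ in $\partial\Mt\times\partial\Mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\gamma_\alpha)$ be either family of rays. Let $B$ be a set of parameters of positive measure whose endpoints lie in $\mathcal R$. We must show that these endpoints have positive $\nu$-measure. By tameness we may shrink $B$ so that it is compact and
\[
J(o,\gamma_\alpha(t))\le CJ(\gamma_\alpha(0),\gamma_\alpha(t))\qquad(\alpha\in B,\ t\ge C).
\]
Let $Y_T=\{\gamma_\alpha(t):\alpha\in B,\ T\le t\le T+1\}$, and let $B_T$ be the set of directions from $o$ to $Y_T$. Since $d(o,\cdot)=T+O(1)$ on $Y_T$,
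\[
|B|\le C\int_{Y_T}\frac{dy}{J(o,y)}\le C|B_T| .
\]
The directions from $o$ to the endpoints of $B$ form a compact set, and any neighbourhood of it contains $B_T$ for large $T$. So it has measure at least $|B|/C$.

(2) Let $B$ be a compact set, of positive measure, of pairs of distinct directions at $o$ with endpoints in $\mathcal R$. Let $Y_T$ be the set of pairs $(y_-,y_+)$ on the corresponding rays, at distances in $[T,T+1]$ from $o$. Each segment $[y_-,y_+]$ contains a point $x$ of a fixed ball. After shrinking $B$, tameness and \eqref{eq:G} give
\[
J(y_-,y_+)\le CJ(x,y_-)J(x,y_+)\le CJ(o,y_-)J(o,y_+).
\]
Hence $|B|\le C\int_{Y_T}J(y_-,y_+)^{-1}dy_-dy_+$. On a given geodesic, $y_-$ and $y_+$ range over sets of bounded length. By \eqref{eq:twopoint}, the geodesics through pairs of $Y_T$ have $\mathfrak m$-measure at least $|B|/C$. As $T\to\infty$, they accumulate only on the compact set of geodesics whose endpoints are given by $B$. We conclude as in (1).
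\end{proof}

\subsection{The Hopf argument}

The first part of the next proof is Hopf's argument. The second follows Babillot \cite{Ba}.

\begin{prop}\label{prop:hopf}
Assume \textup{(H)}. For $\nu$-almost every $\xi$, all rays ending at $\xi$ are equidistributed for $\Li$. Moreover, the geodesic flow is mixing.
\end{prop}

\begin{proof}
Let $f\in C_c(SM)$ be real. For $\xi\in\mathcal R$, let $f^\pm(\xi)$ be the upper limit of $\frac1T\int_0^Tf(\pm\dot\gamma)\,dt$ along a ray $\gamma$ ending at $\xi$. By Lemma \ref{lem:asym}, it does not depend on the ray. Birkhoff's theorem gives $f^+(\gamma(+\infty))=f^-(\gamma(-\infty))$ for $\mathfrak m$-almost every $\gamma$. By Lemma \ref{lem:ac}(2), $f^+$ is constant $\nu$-almost everywhere. By Lemma \ref{lem:ac}(1), the Birkhoff average of $f$ equals this constant $\Li$-almost everywhere. So the constant is $\int f\,d\Li$, and the flow is ergodic. Applying this to $\pm f$, for $f$ in a countable dense set, proves the first claim.

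For mixing, let $\Phi$ be a weak $L^2$ limit of a subsequence of $(f\circ\varphi_n)_{n\ge0}$. It suffices to show that $\Phi$ is constant. We use a theorem of Coud\`ene \cite{Co}, valid for invertible maps of a metric space preserving a finite Borel measure: on a set of full measure, such a limit takes equal values at points that are asymptotic in the future or in the past. After convolving along the flow, we may assume that this holds on a full-measure set $\mathcal G$ of geodesics, along each of which $\Phi$ is continuous.

For $\xi\ne\xi'$ let $\beta(\xi,\xi')=\min(b_\xi+b_{\xi'})$. The minimum is attained along any geodesic joining the two points, and $\beta$ is continuous. By Lemma \ref{lem:ac}(2), for $\nu^{\otimes4}$-almost every quadruple, each of $\xi_-,\xi'_-$ is joined to each of $\xi_+,\xi'_+$ by a geodesic of $\mathcal G$. Go round these four geodesics using Lemma \ref{lem:asym}. This shows that, along the one from $\xi_-$ to $\xi_+$, the function $\Phi$ has the period
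\[
\beta(\xi_-,\xi_+)+\beta(\xi'_-,\xi'_+)-\beta(\xi_-,\xi'_+)-\beta(\xi'_-,\xi_+).
\]
This number tends to $0$ as $\xi'_\pm\to\xi_\pm$. It is nonzero when $\xi_\pm'$ are close to, but distinct from, $\xi_\pm$. Indeed, one of the two pairs of geodesics with no common endpoint then crosses, at a point $x$ say. The sum of $\beta$ over that pair is the sum of the four Busemann functions at $x$. The sum over the other pair is strictly smaller, because $x$ is not a critical point of the functions being minimized.

Since $\nu$ has full support and no atoms, $\Phi$ has arbitrarily small periods along the geodesic, and is constant on it. By Lemmas \ref{lem:asym} and \ref{lem:ac}(1), $\Phi$ is constant along almost every geodesic. Ergodicity ends the proof.
\end{proof}

\subsection{Nonpositive curvature}

We now assume $k\ge0$. Then $u_\pm\ge0$ and $j$ is decreasing.

\begin{lemma}\label{lem:dist}
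For $T=d(x,y)\ge1$, we have $|\nabla_x\log J(x,y)|\le C+C\int_0^Tj\,dt$.
\end{lemma}

\begin{proof}
A nonnegative function with bounded Hessian satisfies Glaeser's inequality, so $|\nabla k|\le C\sqrt k$. The equation $\dot u_+=k-u_+^2$ gives
\[
kG^2\le\frac k{u_+^2}=1-\frac d{dt}\frac1{u_+}.
\]
Hence $\int_0^tkG^2\le t$, and by Cauchy--Schwarz $\int_0^t\sqrt k\,G\le t$ for all $t$. As $j$ is nonnegative and decreasing, $\int_0^T\sqrt k\,Gj\le\int_0^Tj$. Now apply \eqref{eq:grad}.
\end{proof}

We replace $\int j$ by a majorant that is easier to perturb. Let $\kappa\in\{\frac13,\frac14,\dots\}$. Choose $\varrho\in(0,1]$ such that $k\ge\kappa$ within distance $2\varrho$ of $\{k\ge2\kappa\}$, and put
\[
a=\sqrt\kappa\,\tanh(\varrho\sqrt\kappa)\,\min\big(1,(k-2\kappa)_+\big).
\]
This function is Lipschitz, and is a positive constant in the cusps. Along a segment $\gamma=[x,y]$, Riccati comparison on $[t,\min(t+\varrho,T)]$ gives
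\begin{equation}\label{eq:proxy}
u_-(t)\ge a(x')\qquad\text{whenever }d(x',\gamma(t))\le\varrho .
\end{equation}
Define
\[
A(t)=\int_0^ta\circ\gamma,\qquad X(x,y)=\int_0^Te^{-A(t)}dt,\qquad W(x,y)=\frac{e^{-A(T)}}{J(x,y)}.
\]
Then $\int_0^Tj\le X(x,y)$. In polar coordinates at $x$,
\begin{equation}\label{eq:W}
W(x,y)\,dy=dX\,d\alpha .
\end{equation}
For a unit vector $v$, put $X(v)=\int_0^\infty e^{-A(t)}dt$, computed along its geodesic $\gamma_v$. Invariance of $\Li$ gives the Kac-type bound
\begin{equation}\label{eq:kac}
\int aX\,d\Li=\iint_0^\infty a(\gamma_v(-t))\exp\Big(-\int_{-t}^0a\circ\gamma_v\Big)dt\,d\Li(v)\le1 .
\end{equation}

\begin{lemma}\label{lem:stab}
Let $d(x,y)\ge3$ and $\delta=d(x,x')\le\varrho$. When $x$ is replaced by $x'$, each of $X(x,y)$ and $W(x,y)$ is multiplied or divided by at most $Ce^{C\delta X(x,y)}$.
\end{lemma}

\begin{proof}
Write $\gamma=[x,y]$ and $X=X(x,y)$, and note that $X\ge c$. Let $x_\lambda$ run over $[x,x']$. For $t\ge\delta$, let $\gamma_\lambda(t)$ be the point of $[x_\lambda,y]$ at distance $T-t$ from $y$. Since $j\le1$, it lies within $\delta$ of $\gamma(t)$. Applying \eqref{eq:proxy} to $[x_\lambda,y]$, we see that the value of $j_{x_\lambda,y}$ at that point is at most $Ce^{-A(t)}$. Therefore
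\[
\int j_{x_\lambda,y}\le CX,\qquad d(\gamma_\lambda(t),\gamma(t))\le C\delta e^{-A(t)} .
\]
By the first bound and Lemma \ref{lem:dist}, $\log J$ changes by at most $C\delta X$. By the second, and because $a$ is Lipschitz, $A(t)$ changes by at most $C\delta X$, uniformly in $t$. The length $T$ changes by at most $\delta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:tame}
If $X(v)<\infty$, then $\gamma_v(+\infty)$ is tame. Hypothesis \textup{(H)} holds for the set $\mathcal R$ of all such endpoints, for all values of $\kappa$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lem:stab}, we find that $X(x,\gamma_v(T))$ is bounded for $d(x,\gamma_v(0))\le R$ and $T\ge R+3$. So $\int j\le C$. This gives $j(t)\le C/t$, and a bound on $\nabla_x\log J$ by Lemma \ref{lem:dist}. Letting $T\to\infty$ shows that $X$ is finite on every other ray with the same endpoint, so the argument applies to these rays too. Thus the endpoint is tame, and $\mathcal R$ is Borel because it can be tested on the rays from one point.

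By \eqref{eq:kac}, almost every vector based in $\{k>0\}$ has its endpoint in $\mathcal R$. The same then holds for almost every vector whose geodesic meets $\{k>0\}$. The remaining vectors form a null set, by Proposition \ref{prop:flat}.
\end{proof}

We come to the main point.

\begin{prop}\label{prop:leaf}
With $\kappa=1/3$, we have $X(v_{i,\theta})<\infty$ for almost every $\theta$.
\end{prop}

\begin{proof}
Finiteness of $X$ is invariant under the flow. So we may raise the horocycle until its $2$-neighbourhood lies in the cusp. Let $B$ be the set of $\theta\in[0,1)$ with $X(v_{i,\theta})=\infty$, and write $x_\theta=\gamma_\theta(0)$. For large $L$, let
\[
Y=\{y=\gamma_\theta(t):\ \theta\in B,\ L\le X(x_\theta,y)\le2L\}.
\]
Here $t\ge L$, and \eqref{eq:horojac} gives
\[
L|B|\le C\int_YW(x_\theta,y)\,dy .
\]

For $y=\gamma_\theta(t)\in Y$, let $N_y$ be the $1/L$-neighbourhood of $\gamma_\theta([0,1])$. It has area at least $1/L$, and lies in a fixed bounded subset $N$ of the horoball. Sliding $x_\theta$ along $\gamma_\theta([0,1])$ changes $X$ and $W$ by bounded factors. By Lemma \ref{lem:stab}, so does a further displacement of size $1/L$. Thus, for $x\in N_y$,
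\[
W(x_\theta,y)\le CW(x,y),\qquad cL\le X(x,y)\le CL .
\]
Integrate over $x\in N_y$, exchange the integrals, and use \eqref{eq:W}:
\begin{align*}
|B|&\le C\int_N\int_{\{y\,:\,cL\le X(x,y)\le CL\}}W(x,y)\,dy\,dx\\
&\le CL\;\Li\{v\text{ based in }Z_i:\ X(v)\ge cL\}.
\end{align*}
By \eqref{eq:kac}, $X$ is integrable over the vectors based in $Z_i$. So the right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
By Proposition \ref{prop:leaf} and Lemma \ref{lem:tame}, the image of $d\theta$ in $\partial\Mt$ is carried by $\mathcal R$. By Lemma \ref{lem:ac}(1), it is absolutely continuous with respect to $\nu$. Proposition \ref{prop:hopf} concludes.
\end{proof}

\section{Applications}

\subsection{From Eisenstein series to horospheres}

Here $M$ is any cusp manifold. We follow the strategy of \cite{Dy,Bo}, which is to transport the observable into the cusp. The Maass--Selberg relation gives a bound on the remainder that is good enough for the whole range \eqref{eq:regime}.

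\begin{prop}\label{prop:quantum}
For $\sigma\in C_c^\infty(T^*M)$, in the regime \eqref{eq:regime},
\[
2\eta\,\mu^h_{i,j}(\sigma)=\delta_{ij}\int_0^\infty2\eta e^{-2\eta t}\int\sigma(-\varphi_tv_{i,\theta})\,d\theta\,dt+o(1).
\]
\end{prop}

Write $E_i=E_i^0+E_i^1$. Here $E_i^0=\chi(y)y^s$ is supported in the interior of $Z_i$, and $\chi$ is a smooth cutoff equal to $1$ for large $y$.

\begin{lemma}\label{lem:size}
We have $\|E_i^1\|_{L^2}^2\le C/\eta$. Consequently, for $t\ge0$, the squared $L^2$ norm of $E_i$ below height $e^t$ is at most $Ce^{2\eta t}/\eta$.
\end{lemma}

\begin{proof}
The zeroth Fourier mode of $E_i$ in $Z_j$ is $\delta_{ij}y^s+\phi_{ij}y^{d-s}$. Let $E_i^Y$ be $E_i$ with these modes removed above a fixed large height $Y$. Green's formula gives the Maass--Selberg relation
\[
2\eta\|E_i^Y\|^2=Y^{2\eta}-Y^{-2\eta}\sum_j|\phi_{ij}|^2+2\eta h\,\Im\big(\overline{\phi_{ii}}\,Y^{2i/h}\big).
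\]
The left-hand side is nonnegative, so the $\phi_{ij}$ are bounded. Hence $\|E_i^Y\|^2\le C/\eta$. Finally, the squared norm of $y^{d-s}$ above height $Y$ is $Y^{-2\eta}/2\eta$.
\end{proof}

Changing the quantization of a compactly supported symbol therefore changes $\eta\mu^h_{i,j}(\sigma)$ by $O(h)$. We use
\[
\Op_h(b)f(x)=\int_{T_xM}\hat b(x,v)\,\zeta(h|v|)\,f(\exp_xhv)\,dv,
\]
where $\hat b(x,v)=(2\pi)^{-d-1}\int e^{-i\xi\cdot v}b(x,\xi)\,d\xi$, and $\zeta$ is a cutoff of small support equal to $1$ near $0$. Let $P=-h^2\Delta/2$, let $H$ be the generator of $\varphi_t$, and let $\|b\|_N$ be the $C^N$ norm for the Sasaki metric. For a fixed large $N$, and compactly supported $b$ with $|\xi|$ bounded by a fixed constant on the support,
\begin{gather}
\|\Op_h(b)\|\le C\|b\|_N,\label{eq:Q1}\\
\|\Op_h(b)^*-\Op_h(\bar b)\|+\big\|\tfrac ih[P,\Op_h(b)]-\Op_h(Hb)\big\|\le Ch\|b\|_N,\label{eq:Q2}\\
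\big|\Op_h(b)E_i^0-b(x,dy/y)E_i^0\big|\le Ch\|b\|_N\,y^{d/2+\eta}.\label{eq:Q3}
\end{gather}

These are the usual rules of the calculus \cite{Zw}. Let us recall why they are uniform in the cusps. We have $|\hat b|\le C\|b\|_N\langle v\rangle^{-d-4}$. So \eqref{eq:Q1} follows from Cauchy--Schwarz and the invariance of $dx\,dv$ under the geodesic flow, and \eqref{eq:Q3} from Taylor's formula. The pull-back of the metric by $\exp_x$ has uniformly bounded derivatives on a ball of fixed radius. In these charts, the adjoint and commutator formulae write each difference in \eqref{eq:Q2} as $h$ times an operator of the same form, with an amplitude $O(\|b\|_N\langle v\rangle^{-d-2})$. It is then bounded as in \eqref{eq:Q1}.

\begin{proof}[Proof of Proposition \ref{prop:quantum}]
Fix $R>1$ and let $T=R/\eta=o(|\log h|)$. Put $\sigma_t=\sigma\circ\varphi_{-t}$ and $A_t=\Op_h(\sigma_t)$. The derivatives of $\varphi_1$ are bounded at bounded energy, so $\|\sigma_t\|_N\le Ce^{Ct}\le h^{-o(1)}$ for $0\le t\le T$. The kernel of $A_t$ is smooth and supported below height $Ce^{Ct}$. By \eqref{eq:Q2},
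\begin{equation}\label{eq:heis}
\partial_tA_t=-\tfrac ih[P,A_t]+O_{L^2\to L^2}(h^{1-o(1)}).
\end{equation}
Conjugating by $e^{itP/h}$ and integrating, we get $\|A_T\|\le\|A_0\|+o(1)\le C$.

The eigenvalue of $P$ on $E_i$ has imaginary part $-h\eta$. So \eqref{eq:heis} and Lemma \ref{lem:size} show that $e^{-2\eta t}\langle A_tE_i,E_j\rangle$ has derivative $O(h^{1-o(1)})$. Hence
\[
2\eta\,\mu^h_{i,j}(\sigma)=2\eta e^{-2R}\langle A_TE_i,E_j\rangle+o(1).
\]
The function $\sigma_T(x,dy/y)$ vanishes for $y\ge Ce^T$. By \eqref{eq:Q2} and \eqref{eq:Q3}, both $A_TE_i^0$ and $A_T^*E_j^0$ have norm at most $Ce^R\eta^{-1/2}$ for small $h$. By Lemma \ref{lem:size}, the three terms containing $E_i^1$ or $E_j^1$ contribute $O(e^{-R})$, with a constant independent of $R$.

By \eqref{eq:Q3}, the remaining term is
\[
2\eta e^{-2\eta T}\delta_{ij}\iint\chi(y)^2y^{2\eta}\,\sigma_T(y,\theta,dy/y)\,\frac{dy}y\,d\theta+o(1).
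\]
With $y=y_ie^{T-t}$ we have $\sigma_T(y,\theta,dy/y)=\sigma(-\varphi_tv_{i,\theta})$. We obtain the integral in the statement, up to $O(e^{-2R})+o(1)$. Let $h\to0$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that the integral in Proposition \ref{prop:quantum} tends to $\int\sigma\,d\Li$ as $\eta\to0$. In negative curvature this is the lemma of \cite[\S2.2.4]{Bo}. For nonpositively curved surfaces it follows from Theorem \ref{thm:horo} and dominated convergence, because Ces\`aro convergence implies Abel convergence and $\Li$ is invariant under $v\mapsto-v$.
\end{proof}

\subsection{A mixing surface with a scar}

Take a hyperbolic once-punctured torus, a simple closed geodesic $\gamma_\infty$, and a simple geodesic $\gamma_0$ that comes out of the cusp and spirals onto $\gamma_\infty$. We shall put a narrow lens on $\gamma_0$ which sends a whole interval of vertical geodesics onto $\gamma_\infty$. Ballmann, Brin and Burns \cite{BBB} used positive curvature to make the stable and unstable Jacobi fields coincide along one geodesic without creating conjugate points, and Burns \cite{Bu} built non-flat strips. Here we need a whole strip of such geodesics, together with a quantitative bound next to it.

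\subsubsection{The lens}

Let $(r,n)$ be Fermi coordinates along $\gamma_0$, with the cusp at $r=-\infty$. We use the metric
\[
F^2dr^2+dn^2,\qquad F=\cosh n-\eps^2V_\eps(r,n/\eps),
\]
where $V_\eps(r,z)$ is even in $r$, bounded in $C^\infty$, and supported in $[-1,1]\times[-4,4]$. Outside the \emph{lens} $\{|r|\le1,\ |n|\le4\eps\}$ the metric is unchanged. We have $k=F_{nn}/F$. Along a unit speed geodesic with $r$ increasing, $q=\dot n$ satisfies
\[
\frac{dn}{dr}=\frac{Fq}{\sqrt{1-q^2}},\qquad\frac{dq}{dr}=F_n\sqrt{1-q^2}.
\]
In the variables $z=n/\eps$, $p=q/\eps$ this becomes
\[
z'=p,\qquad p'=z-\partial_zV_\eps,\qquad k=1-\partial_z^2V_\eps,\qquad dt=dr,
\]
up to errors $O(\eps^2)$ in $C^\infty$ on compact sets.

Consider the geodesic crossing $r=0$ at $(z,p)$, and the solution of $\dot u=k-u^2$ along it that equals $1$ at $r=-1$. Let $U_\eps(z,p)$ be its value at $r=0$. By symmetry, the solution equal to $-1$ at $r=1$ takes the value $-U_\eps(z,-p)$ at $r=0$.

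To define $V_\eps$, we make the following choices.
\begin{itemize}
\item $m(r)$ is smooth and odd, with $m=1$ for $r\le-1$ and $m'<0$ on $(-1,1)$. We put $\alpha=1-m'-m^2$, which is positive on $(-1,1)$. The functions $e_0=\exp\int_0^rm\le1$ and $e_1=e_0\int_0^re_0^{-2}$ solve $e''=(1-\alpha)e$.
\item $Q\in C_c^\infty((-4,4))$ is even, with $Q''=1$ on $[-3,3]$ and $Q''<1$ elsewhere.
\item $\psi\ge0$ is smooth, even and convex, and vanishes exactly on $[-1,1]$. We put $\Psi(z)=\int_0^z\psi$.
\item $\beta_0,\beta_1\in C_c^\infty((-1,0))$ satisfy $\beta_1\ge0$ and
\[
\int_{-1}^0\beta_0e_0^2(ze_0+pe_1)^2dr=p^2,\qquad\int_{-1}^0\beta_1e_0^2\,dr=1 .
\]
This is possible because $e_1/e_0$ is strictly monotone. We extend $\beta_0,\beta_1$ evenly.
\end{itemize}
Let $V_1$ be even in both variables and supported in $(-1,1)\times(-4,4)$, with $-\partial_z^2V_1=\beta_0z^2+\beta_1\psi(z/e_0)$ for $|z|\le3$. We shall take
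\begin{equation}\label{eq:V}
V_\eps=\alpha(r)Q(z)+\eps V_1+O(\eps^2).
\end{equation}

At $\eps=0$ we have $k\ge1-\alpha$, so $u\ge m$ by comparison. In particular $u$ does not blow up, and $U_\eps=U_0+\eps U_1+O(\eps^2)$ in $C^\infty_{\rm loc}$. Moreover $U_0\ge0$, with equality exactly on the set $D$ of those $(z,p)$ whose trajectory stays in $|z|\le3$ for $-1\le r\le0$. On $D$ the trajectory is $ze_0+pe_1$, and linearizing the Riccati equation gives
\begin{equation}\label{eq:U1}
U_1(z,p)=p^2+\int_{-1}^0\beta_1e_0^2\,\psi(z+pe_1/e_0)\,dr .
\end{equation}
The interior of $D$ contains $(-3,3)\times\{0\}$. On $D$, the function $U_1$ is positive except on $\Sigma=[-1,1]\times\{0\}$.

The geodesics coming vertically out of the cusp are, for $r\le-1$, the gradient lines of $r+\log\cosh n$. They have $q=\tanh n$ and $u=1$ there. At $\eps=0$, the central ones are the curves $ze_0(r)$, $|z|<3$. So for small $\eps$ they cross $r=0$ along a graph $p=\Pi(z)$, $|z|\le5/2$. Since $\{r=0\}$ is a geodesic,
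\begin{equation}\label{eq:Pi}
\Pi'=(1-\eps^2\Pi^2)\,U_\eps(z,\Pi).
\end{equation}

\begin{lemma}\label{lem:correct}
The term $O(\eps^2)$ in \eqref{eq:V} can be chosen so that $\Pi=\eps\Psi$ on $[-3/2,3/2]$.
\end{lemma}

\begin{proof}
First take this term to be $0$. Then $\Pi(0)=0$ by symmetry, and \eqref{eq:U1} and \eqref{eq:Pi} give $\Pi=\eps\Psi+O(\eps^2)$ in $C^\infty$. For $-1\le r\le0$, our geodesics are the gradient lines of a solution $b=r+\eps^2B(r,z)$ of $b_r=F\sqrt{1-b_n^2}$. Here $B$ is bounded in $C^\infty$, and $\partial_zB(0,\cdot)=\Pi$.

Let $\tilde b=r+\eps^2\tilde B$ solve the same equation with
\[
\tilde B(0,z)=B(0,z)+\chi_1(z)\int_0^z(\eps\Psi-\Pi),
\]
where $\chi_1\in C_c^\infty((-2,2))$ equals $1$ on $[-3/2,3/2]$. By the method of characteristics, $\tilde B-B$ is $O(\eps^2)$ in $C^\infty$ and supported in $|z|\le2e_0(r)$. Put $\hat b=b+\chi_2(r)(\tilde b-b)$, with $\chi_2=0$ near $-1$ and $\chi_2=1$ near $0$.

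Replace $F$ by $\hat b_r(1-\hat b_n^2)^{-1/2}$ in this region, and symmetrically for $r>0$. This changes $V_\eps$ by $O(\eps^2)$, on a compact subset of $\{0<|r|<1,\ |z|<3\}$. In the new metric $|\nabla\hat b|=1$, so the gradient lines of $\hat b$ are the geodesics coming from the cusp. They have the required trace on $r=0$.
\end{proof}

For $|z|\le1$ we now have $\Pi(z)=0$, so these geodesics cross $r=0$ orthogonally. By symmetry they leave the lens with $q=-\tanh n$. They are then asymptotic to $\gamma_0$ and never meet the lens again. We have obtained an interval $I$ such that
\begin{equation}\label{eq:trapped}
\varphi_tv_{1,\theta}\text{ converges to the periodic orbit }\dot\gamma_\infty\text{ for all }\theta\in I .
\end{equation}

The neighbouring geodesics are focused strictly less. On a small fixed rectangle around $\Sigma$ we have $U_0=0$, so $\partial_p^2U_\eps\ge\eps$ and $|\partial_pU_\eps|\le C\eps$. Also $U_\eps(z,\Pi)\ge\eps\psi\ge|\Pi|$ there, by \eqref{eq:Pi}. Taylor's formula at $p=\Pi$ gives, for small $\eps$,
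\begin{equation}\label{eq:near}
U_\eps(z,p)+U_\eps(z,-p)\ge\frac\eps2\big((p-\Pi)^2+(p+\Pi)^2\big)\quad\text{near }\Sigma .
\end{equation}
On any fixed compact set disjoint from $\Sigma$, the signs of $U_0$ and $U_1$ give
\begin{equation}\label{eq:far}
U_\eps\ge c\eps .
\end{equation}

\subsubsection{Growth of Jacobi fields}

\begin{lemma}\label{lem:growth}
For small $\eps$, the surface has no conjugate points. Moreover, on every segment $[x,y]$ of $\Mt$ and for $0\le t'\le t<d(x,y)$,
\[
j(t)\le j(t')\exp\big(C\ell-c(t-t')/\ell\big).
\]
Here $\ell\ge1$ is any bound for the lengths of the subintervals of $[0,t]$ on which the segment stays within distance $1$ of a single lift of $\gamma_0$.
\end{lemma}

\begin{proof}
\emph{Crossings.} Fix a small $\delta>0$, and then a large $R$. Call a crossing of $r=0$ \emph{axial} if $|z|,|p|\le R$. Call the other visits to the lens \emph{weak}. By Gronwall's lemma, a weak visit enters with $|p|$ large. Since $|\dot p|\le C$ in the lens, it is short. So we can choose $R$, independent of $\eps$, such that $\int|k-1|\,dt\le\delta$ over each weak visit.

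The \emph{block} of an axial crossing is the maximal time interval around it on which $|n|+|q|\le\rho$, in the Fermi coordinates of the relevant lift of $\gamma_0$. The geodesic $\gamma_0$ is embedded, and the vectors pointing outwards along its two ends stay at positive distance from those pointing inwards. So we can fix $\rho<1/2$ such that, for small $\eps$, blocks are disjoint and contain no weak visit. The lens is convex for the hyperbolic metric. Hence each weak visit is followed by a time at least $d_0$ in curvature $-1$ before the next weak visit or block, where $d_0>0$ does not depend on $\delta$ or $\eps$.

Consider a block, and assume by symmetry that $r$ increases. Let $T_-$ be its duration before $r=-1$, and $T_+$ its duration after $r=1$. In curvature $-1$, the quantity $(q\pm\tanh n)\cosh n$ evolves like $e^{\pm t}$. So $e^{-T_\pm}$ is at most $C$ times the value of $|q\pm\tanh n|$ at $r=\pm1$. This is $O(\eps)$, and near $\Sigma$ it is $O(\eps|p\pm\Pi(z)|)$. From \eqref{eq:near} and \eqref{eq:far} we get
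\begin{equation}\label{eq:split}
U_\eps(z,p)+U_\eps(z,-p)\ge\frac c\eps\big(e^{-2T_-}+e^{-2T_+}\big).
\end{equation}

\emph{An invariant cone.} Geodesics with only finite blocks are dense, and both conclusions pass to the limit, so we consider such a geodesic. Let $w$ solve $\dot w=k-w^2$, with $w=1$ at an arbitrarily early time that is not interior to a block or a weak visit. Put $f=\exp\int w$. In curvature $-1$, the ratio $(1-w)/(1+w)$ evolves like $e^{-2t}$.

We claim that $w\ge3/4$ at the start of each weak visit and at both ends of each block. During a weak visit, $w$ stays above $3/4-\delta$. If $\delta$ is small, it returns above $3/4$ within time $d_0$.

Suppose that $w\ge3/4$ at the start of a block. At $r=-1$ we have $w\ge1-e^{-2T_-}$, and $f$ has been multiplied by at least $e^{T_-}/2$. For lower bounds we may replace $w$ by the solution equal to $1-e^{-2T_-}$ at $r=-1$. That solution stays above $m-O(\eps)$ for $|r|\le1$. On this range, the difference of two bounded solutions changes by a bounded factor. So $w\ge U_\eps(z,p)-Ce^{-2T_-}$ at $r=0$. Now compare $w$ with the solution equal to $-1$ at $r=1$, and use \eqref{eq:split}. For small $\eps$ we find, at $r=1$,
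\[
\lambda:=\frac{1+w}2\ge\frac c\eps\big(e^{-2T_-}+e^{-2T_+}\big).
\]
At the end of the block, $(1-w)/(1+w)\le e^{-2T_+}/\lambda\le C\eps$. This proves the claim. Over the whole block, $f$ is multiplied by at least
\[
c\,e^{T_-}\lambda\,e^{T_+}\ge c/\eps\ge e .
\]

To sum up, $w\ge-2$ everywhere, $w\ge1/2$ outside the blocks, and $\int w\ge1$ over each complete block. Since $f$ is a positive Jacobi field, there are no conjugate points. An interval meets at most two blocks partially, so the integral of $w$ over an interval of length $L$ is at least $cL/\ell-C\ell$, if $\ell\ge1$ bounds its intersections with blocks. Apply this to the reversed segment, along which $u_-\ge w$ by comparison.
\end{proof}

\subsubsection{Mixing and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:scar}]
Fix a small $\eps$. We first show that for every $R$, the vectors whose geodesic stays within distance $R$ of one lift of $\gamma_0$ during $[0,L]$ have Liouville measure at most $C_Re^{-cL}$.

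For large $L$, such a geodesic follows one end of the lift for a time $L/3$. If it is the cusp end, the geodesic reaches height $c_Re^{L/3}$, and the vectors doing so within time $L$ have exponentially small measure. Otherwise it stays at bounded distance from a lift of $\gamma_\infty$ for a time $L/3$. Let $\varsigma$ be the hyperbolic sine of its signed hyperbolic distance to that lift. Our metric is $O(\eps)$-close in $C^1$ to the hyperbolic one, so $|\ddot\varsigma-\varsigma|\le C\eps(1+|\varsigma|)$. By the maximum principle, the geodesic lies in a fixed collar of $\gamma_\infty$ disjoint from the lens, except for a time $C_R$ at each end. In the collar $\ddot\varsigma=\varsigma$, so the geodesic passes exponentially close to $\pm\dot\gamma_\infty$ in $SM$. This again has exponentially small measure.

Let $\mathcal R$ be the set of endpoints of rays with the following property: for every $R$, the subintervals of $[0,t]$ spent within distance $R$ of one lift of $\gamma_0$ have length $O(\log(2+t))$. This does not depend on the choice of the ray. By the Borel--Cantelli lemma, almost every ray has this property.

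Let $\gamma$ end in $\mathcal R$, let $y=\gamma(T)$, and let $x$ lie in a fixed ball. The segment $[x,y]$ stays at bounded distance from $\gamma$, so Lemma \ref{lem:growth} applies with $\ell=C\log(2+t)$. With \eqref{eq:G}, this gives
\[
j(t)\le(2+t)^Ce^{-ct/\log(2+t)},\qquad G(t)\le(2+t)^C .
\]
By \eqref{eq:grad}, the points of $\mathcal R$ are tame. So (H) holds, and the flow is mixing by Proposition \ref{prop:hopf}.

Finally, by Proposition \ref{prop:quantum}, every limit point of $2\eta\mu^h_{1,1}$ is a positive measure. By \eqref{eq:trapped}, it gives mass at least $|I|$ to the periodic orbit $-\dot\gamma_\infty$.
\end{proof}

\appendix

\section{Flat geodesics}

The following statement is known: see \cite{RRW} for closed surfaces and \cite{NC} for noncompact ones. For completeness we give a short proof for smooth metrics. The reduction to zeros of infinite order also appears in \cite{LL}.

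\begin{prop}\label{prop:flat}
On a cusp surface of nonpositive curvature, the set $S$ of unit vectors whose geodesic lies in $\{k=0\}$ is Liouville null.
\end{prop}

\begin{proof}
For $0<\tau<1$ let $O=\{k\ge\tau\}$. It contains the cusps, so $d(\cdot,O)\le D$, with $D\ge1$ independent of $\tau$. Put
\[
w_T(v)=\min_{0\le t\le T}d(\gamma_v(t),O),\qquad I(T)=\int w_T^2\,d\Li .
\]
Let $8D\le T\le\tau^{-1/2}$. Suppose that $w=w_T(v)>0$ is attained at a time $t\ge T/2$. Work in $\Mt$, and let $x=\gamma_v(0)$. Let $x'$ be a point of the lift of $O$ at distance $w$ from $\gamma_v(t)$. The set $B(\gamma_v(t),w)\cap B(x',w/2)$ contains a ball $B$ of radius $w/4$.

For $y\in B$ we have $T/4\le d(x,y)\le2T$. The segment $[x,y]$ lies in the open $w$-neighbourhood of $\gamma_v([0,T])$, which is convex and on which $k\le\tau$. So $J(x,y)\le CT$. As $B$ has area at least $cw^2$, the directions $v'$ from $x$ to $B$ have measure at least $cw/T$. By comparison with the plane, they make an angle at most $Cw/T$ with $v$. For each of them $w_{2T}(v')\le w/2$, whereas $w_{T/16}(v')\ge3w/4$ by convexity of the distance to $\gamma_v([0,T])$.

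Thus $w_T(v)$ is at most $C$ times the Hardy--Littlewood maximal function of $w_{T/16}-w_{2T}$ on the circle $S_xM$, evaluated at $v$. By the symmetry $v\mapsto-\varphi_Tv$, the vectors we have considered carry at least half of $I(T)$. The maximal inequality in $L^2$ gives
\[
I(2T)\le I(T)\le C\int(w_{T/16}-w_{2T})^2d\Li\le C\big(I(T/16)-I(2T)\big).
\]
So $I(2T)\le(1-c)I(T/16)$. Iterating, we get $I(\tau^{-1/2})\le C\tau^{c_0}$, with $c_0>0$ and $C$ independent of $\tau$.

The zeros of $k$ of finite order lie on countably many smooth curves. By Fubini, for almost every $v\in S$ the function $k$ vanishes to infinite order at $\gamma_v(t)$ for almost every $t$, hence for all $t$. For such $v$, Taylor's formula gives $w_T(v)\ge c_N\tau^{1/N}$ for every $N$. Therefore $\Li(S)\le C_N\tau^{c_0-2/N}$. Take $N>2/c_0$ and let $\tau\to0$.
\end{proof}

\end{document}
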